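\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemme}[te]{Lemma}
\newtheorem{claim}[te]{Claim}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}

\title{A short construction of simple sharply 2-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Andr\'e and Tent: any sharply 2-transitive group of characteristic 0 lies in a simple one of the same cardinality, in which each element is a product of two translations. The same construction realizes every group as the quotient of a sharply 2-transitive group by a simple normal subgroup.
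\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \emph{sharply 2-transitive} if it acts on a set with at least two points so that the induced action on ordered pairs of distinct points is free and transitive. The basic example is the affine group $\mathrm{AGL}_1(K)$ of a field $K$. Elements of order 2 are called \emph{involutions}, and products of two distinct involutions are called \emph{translations}. One says that $G$ has \emph{characteristic 0} if its involutions have fixed points and its translations have infinite order.

\smallskip

Like the affine groups, all finite sharply 2-transitive groups have a non-trivial abelian normal subgroup. The first examples without such a subgroup are due to Rips, Segev and Tent \cite{RST} and, in characteristic 0, to Rips and Tent \cite{RT} (see \cite{Te16,Te26} for surveys). Peter Neumann asked whether a sharply 2-transitive group can even be simple. Andr\'e and Tent showed that it can, in the following strong form \cite[Theorem 1.7]{AT}.

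\begin{te}[Andr\'e--Tent, see Section \ref{main}]\label{A}
Every sharply 2-transitive group $G$ of characteristic 0 is a subgroup of a simple sharply 2-transitive group $\Gamma$ of characteristic 0, with $\vert\Gamma\vert=\vert G\vert$, in which each element is a product of two translations.
\end{te}

The purpose of this note is to give a short proof of this theorem, assuming only basic Bass--Serre theory. A small change in the construction also gives the next result.

\begin{te}[see Section \ref{main}]\label{B}
Let $G$ be as above, let $H$ be a group without involutions, and let $Q$ be any group. There is a sharply 2-transitive group $\Gamma$ of characteristic 0 with a simple normal subgroup $N\supset G$ such that:
\begin{enumerate}
\item $\Gamma/N\simeq Q$;
\item each element of $N$ is a product of two translations;
\item $H$ embeds into the centralizer of each involution of $\Gamma$.
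\end{enumerate}
\end{te}

\begin{rque}
The case $Q=1$ is \cite[Theorem 5.3]{AT}. For $Q=\mathbb{Z}/n\mathbb{Z}$ one gets a simple normal subgroup of index $n$. This is \cite[Theorem 1.5]{AT} when $n$ is odd, and it confirms the expectation of \cite[Remark 1.6]{AT} when $n$ is even.
\end{rque}

Let us compare the proof with the earlier ones. Following \cite{RT}, the proof in \cite{AT} makes pairs of involutions conjugate one at a time, by HNN extensions. To keep this process going, one works in a class of groups defined by five conditions, which guarantee in particular that each pair still to be treated lies in a maximal, quasi-malnormal dihedral subgroup. Simplicity is obtained from amalgams with groups built from hyperbolic orbifolds, chosen according to the order of the element at hand, followed by a second kind of HNN extension. The class has to be preserved by each of these operations and by unions. Andr\'e and Guirardel \cite[Section 3]{AG} recast the class in terms of two types of pairs of involutions, and unified several of the verifications by an acylindricity criterion. Their simple groups, which have the much stronger property of being finitely generated, are built in a subclass where all elements have order $1$, $2$ or $\infty$, and unions are handled by requiring the embeddings to preserve maximal dihedral and cyclic subgroups.

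\smallskip

Here we repeat a single operation along a single sequence $L_0\subset L_1\subset\cdots$, and we keep the Bass--Serre tree of each step for use in the next. Fix an infinite dihedral subgroup $D$ of $G$. If the stabilizer of an axis of the current tree acts faithfully on this axis, then it embeds into $D$, because $D$ is isomorphic to the automorphism group of a line. The operation conjugates all these stabilizers into $D$ at once, and adds a free letter $z$. This has two effects. Every new pair of involutions preserves such an axis, so it becomes conjugate to a pair in $G$. And for every old element $g$, both $z$ and $zg$ preserve such an axis in the new tree, so that one step later $g=z^{-1}\cdot zg$ is a product of two translations. There are no orbifold groups, no cases according to the order of $g$, and no maximal subgroups to follow through the construction. The only invariant carried to the union is that no non-trivial element commutes with two distinct involutions, and this passes to unions trivially.

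\smallskip

Several ingredients are borrowed. The use of HNN extensions over dihedral groups comes from \cite{RT}, and Lemma \ref{normal} is the argument of \cite[Lemma 2.6]{AT}. Definition \ref{admissible} and Lemma \ref{sharp} are a pared-down form of the criterion in \cite[Section 3.5]{AG} and of the study of axes in \cite[Lemma 6.2]{AT}. Adding many stable letters at once, and trading $g$ for the elements $z$ and $zg$ of infinite order, are classical devices going back to \cite{HNN}. Generators of malnormal cyclic subgroups are also conjugated into prescribed classes in \cite{AG}. Carrying a quotient along a tower of HNN extensions, as we do for Theorem \ref{B}, is a known technique as well (compare \cite{Min}).

\section{Preliminaries}

\subsection{Sharply 2-transitive groups}

By a \emph{pair} in a group we mean an ordered pair of distinct involutions. We call a group \emph{sharp} if it acts freely on its pairs by conjugation, that is, if only the identity commutes with two distinct involutions. The first lemma is standard (see \cite{Te16}).

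\begin{lemme}\label{criterion}
A group $G$ is sharply 2-transitive of characteristic 0 if and only if it is sharp, all its pairs are conjugate, and it has an infinite dihedral subgroup.
\end{lemme}

\begin{proof}
Under the three conditions, $G$ acts sharply 2-transitively on its involutions by conjugation. Each involution fixes itself, and each translation is conjugate to one of infinite order.

Conversely, let $G$ act sharply 2-transitively on $X$, in characteristic 0. An element exchanging two points is an involution, and each involution fixes exactly one point. So we have an equivariant, hence surjective, map from the set of involutions to $X$, and the three conditions follow once it is injective. Let $u,v$ be involutions fixing $x$, and let $y\neq x$. Choose $g$ sending $(y,uy)$ to $(y,vy)$. Both $gug^{-1}$ and $v$ exchange $y$ and $vy$, so they are equal, and comparing their fixed points gives $gx=x$. Since $g$ also fixes $y$, we get $g=1$ and $u=v$.
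\end{proof}

\begin{lemme}\label{normal}
In a sharp group with at least two involutions, every non-trivial normal subgroup $M$ contains a translation.
\end{lemme}

\begin{proof}
Take $m\in M\setminus\{1\}$. Some involution $u$ does not commute with $m$, and then $u\cdot mum^{-1}$ is a translation lying in $M$.
\end{proof}

\subsection{Groups acting on trees}

Trees are simplicial and actions on them are without inversion. The automorphism group $\Aut(\ell)$ of a bi-infinite line $\ell$ is infinite dihedral; it consists of reflections and \emph{shifts}. We use the following facts from \cite[Chapter I]{Serre}.

\begin{itemize}
\item[(T1)] If an element $x$ fixes a vertex, its fixed set $\Fix(x)$ is a subtree. Otherwise $x$ is called \emph{hyperbolic}. This happens if and only if $x$ acts on some line by a non-trivial shift. That line, the \emph{axis} of $x$, is then the only line preserved by $x$.
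\item[(T2)] A group preserving a non-empty bounded subtree fixes one of its vertices. In particular, a finite group fixes a vertex.
\item[(T3)] Let $\varphi_\lambda:E_\lambda\to L$ be a family of embeddings of subgroups of a group $L$. Then $L$ embeds into the HNN extension
\[\langle L,\ (t_\lambda) \mid t_\lambda^{-1}xt_\lambda=\varphi_\lambda(x)\text{ for all }\lambda\text{ and }x\in E_\lambda\rangle.\]
This extension acts on an oriented tree, its \emph{Bass--Serre tree}. The vertices are the cosets $gL$, and for each $\lambda$ and each coset $gE_\lambda$ there is an edge from $gL$ to $gt_\lambda L$. Thus the edges leaving the base vertex $o=L$ are indexed by the $(\lambda,aE_\lambda)$ with $a\in L$, and the edges entering $o$ have stabilizers $a\varphi_\lambda(E_\lambda)a^{-1}$ with $a\in L$.
\end{itemize}

\section{A class of actions}

\begin{de}\label{admissible}
An action of a group $L$ on a tree $T$ is \emph{admissible} if
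\begin{enumerate}
\item every vertex stabilizer is sharp;
\item $\Fix(x)$ is bounded (possibly empty) for every $x\in L$ with $x^2\neq 1$.
\end{enumerate}
A \emph{faithful axis} is the axis $\ell$ of a hyperbolic element of $L$, such that only the identity of $L$ fixes $\ell$ pointwise. We write $E_\ell$ for the setwise stabilizer of $\ell$ in $L$.
\end{de}

\begin{lemme}\label{sharp}
Let $L$ act admissibly on $T$. Then:
\begin{enumerate}
\item[(a)] any two involutions of $L$ fix a common vertex or preserve a common faithful axis;
\item[(b)] $L$ is sharp.
\end{enumerate}
\end{lemme}

\begin{proof}
Commuting involutions of $L$ are equal: by (T2) they lie in a common vertex stabilizer, which is sharp, and each of them commutes with both. Now let $u\neq v$ be involutions and let $c$ commute with $u$ and $v$, so that $c$ preserves the subtrees $\Fix(u)$ and $\Fix(v)$. We prove (a) for $u,v$ and show that $c=1$.

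\emph{First case: $F=\Fix(u)\cap\Fix(v)$ is non-empty.} As $u$ and $v$ do not commute, we have $(uv)^2\neq 1$, so $F\subset\Fix(uv)$ is bounded. By (T2), $c$ fixes a vertex of $F$. The stabilizer of this vertex is sharp and contains $u,v,c$. Hence $c=1$.

\emph{Second case: $F$ is empty.} Let $\sigma=[p,q]$ be the unique shortest segment from $\Fix(u)$ to $\Fix(v)$. We have $\sigma\cap u\sigma=\{p\}$ and $\sigma\cap v\sigma=\{q\}$, so the segments
\[\ldots,\ uv\sigma,\ u\sigma,\ \sigma,\ v\sigma,\ vu\sigma,\ \ldots\]
form a line $\ell$, on which $u$ and $v$ act as the reflections in $p$ and $q$. It is the axis of $uv$. Let $S$ be its pointwise stabilizer. Since $\ell$ is unbounded, all elements of $S$ have trivial square. So $S$ is abelian, and therefore has at most one non-trivial element. Such an element would be an involution commuting with $u$ and $v$, since these normalize $S$, and so it would be equal to both. Hence $S=1$, and $\ell$ is faithful. Finally, $c$ fixes $\sigma$ pointwise by uniqueness of $\sigma$. As $c$ commutes with $u$ and $v$, it fixes $\ell$ pointwise, so $c=1$.
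\end{proof}

\section{Stability under HNN extensions}\label{step}

We now describe the only operation used in the construction. Let $L$ act admissibly on $T$, let $D\subset L$ be an infinite dihedral subgroup fixing a vertex of $T$, and let $\mathcal{R}$ be a set of faithful axes lying in distinct $L$-orbits. For each $\ell\in\mathcal{R}$ choose an isomorphism $\Aut(\ell)\simeq D$. Restriction to $\ell$ then defines an embedding $\varphi_\ell:E_\ell\to D$. Put
\[L^+=\langle L,\ z,\ (t_\ell)_{\ell\in\mathcal{R}} \mid t_\ell^{-1}xt_\ell=\varphi_\ell(x)\text{ for all }\ell\in\mathcal{R}\text{ and }x\in E_\ell\rangle.\]
The group $L$ is infinite and has at most $\vert L\vert$ axes, so $\vert L^+\vert=\vert L\vert$. We regard $z$ as a stable letter over the trivial subgroup, and denote by $T^+$ the Bass--Serre tree of $L^+$. Let $e$ be the edge from $o$ to $zo$; its stabilizer is trivial. The next proposition is proved in Section \ref{proofs}.

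\begin{prop}\label{stability}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] The action of $L^+$ on $T^+$ is admissible.
\item[(b)] For every $g\in L$, the edges $(zg)^ke$, $k\in\mathbb{Z}$, form a faithful axis $\ell_g$ of $T^+$, which $zg$ shifts by one edge.
\end{enumerate}
\end{prop}

\begin{rque}
As explained in \cite{AT}, an element commuting with an involution must never be turned into a translation. This is why we use only faithful axes: an involution commuting with a hyperbolic element fixes its axis pointwise.
\end{rque}

\section{Simple sharply 2-transitive groups}\label{main}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{criterion}, $G$ is sharp and has an infinite dihedral subgroup $D$. The action of $L_0=G$ on the one-point tree $T_0$ is admissible. Define inductively
\[L_{n+1}=L_n^+,\qquad T_{n+1}=T_n^+,\]
using a set $\mathcal{R}_n$ of representatives of all the $L_n$-orbits of faithful axes of $T_n$. The induction can continue because the new action is admissible by Proposition \ref{stability}(a), and $D\subset L_n$ fixes the base vertex of $T_{n+1}$. Let $\Gamma=\bigcup_n L_n$. Then $\vert\Gamma\vert=\vert G\vert$, and $\Gamma$ is sharp since each $L_n$ is sharp by Lemma \ref{sharp}(b). By construction,
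\begin{equation}\tag{$*$}\label{star}
\text{for each faithful axis $\ell$ of $T_n$, the group $E_\ell\subset L_n$ is conjugate in $\Gamma$ into $D$.}
\end{equation}

\emph{The group $\Gamma$ is sharply 2-transitive.} We show by induction on $n$ that each pair $(u,v)$ in $L_n$ is conjugate in $\Gamma$ to a pair in $G$. If $u$ and $v$ fix a common vertex of $T_n$, then either $n=0$, or the pair is conjugate into $L_{n-1}$ and the induction hypothesis applies. Otherwise, Lemma \ref{sharp}(a) and \eqref{star} show that the pair is conjugate into $D\subset G$. Since all pairs in $G$ are conjugate, so are all pairs in $\Gamma$. By Lemma \ref{criterion}, $\Gamma$ is sharply 2-transitive of characteristic 0.

\emph{Each element is a product of two translations.} Let $g\in L_n$, and let $z$ be the free letter of $L_{n+1}$. By Proposition \ref{stability}(b) and \eqref{star}, each of $z^{-1}$ and $zg$ is conjugate to an element of infinite order of $D$, and hence is a translation. Their product is $g$.

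\emph{The group $\Gamma$ is simple.} A non-trivial normal subgroup contains a translation by Lemma \ref{normal}. It therefore contains all translations, since they are conjugate, and so it is $\Gamma$.
\end{proof}

For the second theorem we start from a larger group and use fewer axes.

\begin{proof}[Proof of Theorem \ref{B}]
Let $F$ be a free group mapping onto $Q$, let $\langle i\rangle$ have order 2, and let
\[L_0=G\ast(\langle i\rangle\times H\times F)\]
act on the Bass--Serre tree $T_0$ of this free product. Edge stabilizers are trivial, and $i$ is the only involution of the second factor. So the action is admissible, and a pair fixing a vertex is conjugate into $G$. Extend $F\to Q$ to a map $\pi:L_0\to Q$ killing $G$, $i$ and $H$.

Build $L_n$ and $T_n$ as before, but let $\mathcal{R}_n$ represent only the orbits of those faithful axes $\ell$ with $\pi(E_\ell)=1$. Since also $\pi(D)=1$, we can extend $\pi$ to $L_{n+1}$ by killing $z$ and all the $t_\ell$. We make one further requirement on the representatives. Suppose that $y\ell_g=\ell_h$, with $g,h\in L_n$ and $y\in L_{n+1}$. Then $ye=(zh)^ke$ for some $k$, so $y=(zh)^k$ and $\ell_g=\ell_h$. Hence the stabilizer of $\ell_g$ is $\langle zg\rangle$, and distinct lines of the form $\ell_g$ lie in distinct orbits. We may therefore require that $\ell_g\in\mathcal{R}_{n+1}$ for every $g\in L_n$ with $\pi(g)=1$.

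Let $\Gamma=\bigcup_nL_n$ and let $N$ be the kernel of $\pi:\Gamma\to Q$, so that $G\subset N$ and (1) holds. By (T2) and induction, each involution of $\Gamma$ is conjugate into one of the two factors of $L_0$, and so lies in $N$. A subgroup of an infinite dihedral group that contains an involution is generated by involutions. Hence $\pi(E_\ell)=1$ for every faithful axis $\ell$ preserved by an involution, and \eqref{star} holds for these axes. The previous proof now shows that $\Gamma$ is sharply 2-transitive of characteristic 0. In particular all involutions are conjugate to $i$, which gives (3).

Let $\tau$ generate the infinite cyclic subgroup of index 2 of $D$; it is a translation. Let $g\in N\cap L_n$ and let $z$ be the free letter of $L_{n+1}$. As $zg$ shifts $\ell_g$ by one edge, the letter $t_{\ell_g}\in N$ conjugates it to $\tau^{\pm1}$. The same holds for $z$ and $t_{\ell_1}$. So $g=z^{-1}\cdot zg$ is a product of two $N$-conjugates of $\tau^{\pm1}$. This proves (2), and shows that the normal closure of $\tau$ in $N$ is $N$.

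Finally, let $M$ be a non-trivial normal subgroup of $N$. By Lemma \ref{normal} applied to $N$, it contains a translation, so $\tau\in\gamma M\gamma^{-1}$ for some $\gamma\in\Gamma$. The subgroup $\gamma M\gamma^{-1}$ is normal in $N$, hence equal to $N$. Thus $M=N$.
\end{proof}

\section{Proof of Proposition \ref{stability}}\label{proofs}

Assertion (a) rests on the following observation, which comes from looking at the same element in both trees.

\begin{claim}\label{leaf}
Let $x\in L^+$ satisfy $x^2\neq 1$. If $x$ fixes an edge $f$ of $T^+$, then it fixes no other edge incident to the origin of $f$.
\end{claim}

\begin{proof}
After conjugating, we may assume that the origin of $f$ is $o$, so that $x\in L$. The translates of $e$ have trivial stabilizers and can be ignored. By (T3), the other edges leaving $o$ are indexed by the $(\ell,aE_\ell)$ with $\ell\in\mathcal{R}$ and $a\in L$. The map $(\ell,aE_\ell)\mapsto a\ell$ is an $L$-equivariant injection from these edges to the faithful axes of $T$.

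So $x$ preserves the faithful axis corresponding to $f$. Since $x^2\neq 1$, it acts on this axis neither trivially nor as a reflection, and hence $x$ is hyperbolic in $T$. By (T1) it preserves no other line of $T$, so it fixes no other edge leaving $o$. The stabilizer of an edge entering $o$ lies in $aDa^{-1}$ for some $a\in L$, and thus fixes a vertex of $T$. So it does not contain $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stability}]
(a) The vertex stabilizers of $T^+$ are conjugates of $L$, which is sharp by Lemma \ref{sharp}(b). If $x^2\neq 1$, then $x$ cannot fix a segment of length 3 pointwise, by Claim \ref{leaf} applied to the middle edge. So $\Fix(x)$ is bounded.

(b) Since $g$ fixes $o$, the edge $e$ goes from $o$ to $(zg)o$. The edges $(zg)^ke$ therefore form a path in which all edges point in the same direction. Such a path does not backtrack, so it is a line, and $zg$ shifts it by one edge. This axis is faithful because the stabilizer of $e$ is trivial.
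\end{proof}

\end{document}
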